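\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SW}{\mathcal{SW}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Exotic 2-links as satellites of tori]{Exotic 2-links with topologically unknotted components as satellites of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\emph{Abstract}: We give a short proof of the theorem of Bais, Benyahia, Malech and Torres on infinite families of exotic 2-links in $M\#n(S^2\times S^2)$ with topologically unknotted components and free or surface 2-link group. Our 2-links are the images of one pattern under different embeddings of a thickened torus. The ambient 4-manifold never changes, so the proof needs neither a stabilization theorem for knot surgery nor Wall's realization theorem. It uses no Kirby diagrams.

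\section{Introduction and main result.}

We work in the smooth category, except when we speak of homeomorphisms or call something topological. The purpose of this note is to simplify the proof of the main theorem of Bais-Benyahia-Malech-Torres \cite[Theorem A]{BBMT}. We first recall their terminology.

\begin{definition}\label{def:link}
$\bullet$ An $n$-component 2-link $\Gamma$ in a 4-manifold $X$ is an unordered union of $n$ disjoint embedded 2-spheres with trivial normal bundles. Its 2-link group is $\pi_1(X\setminus\Gamma)$.

$\bullet$ A 2-sphere is topologically unknotted if it bounds a locally flat 3-ball.

$\bullet$ A family of 2-links in $X$ is exotic if any two of its members are topologically isotopic, while no diffeomorphism of $X$ takes one to the other.
\end{definition}

A smoothly knotted, topologically unknotted 2-sphere is implicit in work of Fintushel-Stern \cite{FS94}, and Torres \cite{Torres} found infinite families of them. The theorem below is the version with several components. We write $F_g$ for the free group of rank $g$ and $\Sigma_g$ for the closed oriented surface of genus $g$.

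\begin{thm}[Bais-Benyahia-Malech-Torres]\label{thm:A}
Let $M$ be an admissible 4-manifold (Definition \ref{def:adm}) and let $g\geq 1$. Let $G$ be $F_g$ or $\pi_1(\Sigma_g)$, with rank $n=g$ or $n=2g$, respectively. Let $\mathcal K$ be an infinite family of knots in $S^3$ whose Alexander polynomials are pairwise distinct. Then $M\#n(S^2\times S^2)$ contains $n$-component 2-links $\{\Gamma_K\mid K\in\mathcal K\}$ such that:
\begin{enumerate}
\item every $\Gamma_K$ has 2-link group $G$;
\item the family is exotic;
\item every component of every $\Gamma_K$ is topologically unknotted;
\item the closed 4-manifolds $Z_K$ obtained by surgery on all components of $\Gamma_K$ have fundamental group $G$, and are pairwise homeomorphic and pairwise non-diffeomorphic.
\end{enumerate}
\end{thm}

The proof in \cite{BBMT} builds the $Z_K$ first, by knot surgery on one torus of $M$ and a fiber sum along another. Surgery on loops then produces each 2-link in an ambient manifold of its own. These manifolds are identified with each other by Kirby calculus and the stabilization theorem of Akbulut, Auckly and Baykur. Wall's theorem on realizing isometries is then used to match these identifications with homeomorphisms, which come from Freedman's classification and an isotopy theorem for tori. Benyahia \cite{Ben} follows the same scheme for arbitrary finitely presented groups, in ambient manifolds that depend on the group.

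We keep the ambient manifold fixed instead. We construct one 2-link in $(T^2\times D^2)\#n(S^2\times S^2)$ and vary the embedding of $T^2\times D^2$ in $M$ by rim surgery with the slice knots $K\#{-K}$. There are then no ambient manifolds to compare, and a slice disk supplies the homeomorphism through the $h$-cobordism theorem. The one added step is that the Seiberg-Witten invariants are read in a finite cover. Like \cite{BBMT}, we use the Perron-Quinn theorem, Sunukjian's unknotting criterion and three standard facts on Seiberg-Witten invariants.

Several of the ideas come from earlier work. Rim surgery is due to Fintushel-Stern \cite{FS97}, who also used covers to distinguish 4-manifolds with equal Seiberg-Witten invariants \cite{FS99}. Kim \cite{Kim} and Kim-Ruberman \cite{KR} built $h$-cobordisms of surface exteriors from ribbon disks. Our pattern comes from the building blocks of \cite{BBMT}, which we treat together. Step 2 of Lemma \ref{lem:pattern} is Moishezon's trick \cite{Moi,Gompf}, in the round handle form of Baykur-Sunukjian \cite{BS}. Recovering an Alexander polynomial by counting prime factors is an idea of Sunukjian \cite{Su1}. Satellites also appear in recent work of Niu \cite{Niu}, who obtains exotic Brunnian links in $S^4$ with free group from an exotic 2-knot announced by OpenAI. We do not use those results.

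Section \ref{sec:recipe} lists what we quote and outlines the construction. Section \ref{sec:blocks} carries it out, and Section \ref{sec:proof} assembles the proof. We do not discuss the symmetry and Brunnian properties of the examples of \cite{BBMT}, which are the subject of a separate theorem there.

\section{Recipe for the satellites.}\label{sec:recipe}

\subsection{Admissible 4-manifolds}

\begin{definition}[\cite{BBMT}]\label{def:adm}
A closed oriented simply connected 4-manifold $M$ is admissible if
\begin{itemize}
\item it has a Seiberg-Witten basic class, and
\item it contains disjoint tori $T_1,T_2$ of self-intersection zero such that $M\setminus(T_1\sqcup T_2)$ is simply connected.
\end{itemize}
\end{definition}

A meridian of $T_i$ is nullhomotopic in $M\setminus(T_1\sqcup T_2)$, so some singular sphere meets $T_i$ once and misses the other torus. Hence $[T_1]$ and $[T_2]$ span an isotropic plane in $H_2(M;\mathbb Q)$. Put $T=T_1$. Since loops can be pushed off $T_2$, we have
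\begin{equation}\label{eq:adm}
b^+(M)\geq 2,\qquad b^-(M)\geq 2,\qquad [T]\neq 0,\qquad \pi_1(M\setminus T)=1 .
\end{equation}
The torus $T_2$ plays no further role.

\subsection{Quoted results}

We use three results on topological 4-manifolds.

\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} (Freedman \cite{Fr}; see \cite[Theorem 7.1A]{FQ}.) Let $C$ be a compact simply connected 5-dimensional $h$-cobordism from $W$ to $W'$, with a given product structure $\partial W\times I$ on the rest of its boundary. Then this extends to a homeomorphism $W\times I\to C$ that is the identity on $W\times\{0\}$.

\item\label{T2} (Perron \cite{Pe}, Quinn \cite{Qu}; see also \cite{GGHKP}.) A self-homeomorphism of a closed simply connected 4-manifold that induces the identity on homology is topologically isotopic to the identity.

\item\label{T3} (Sunukjian \cite[Theorem 7.2]{Su2}.) In a closed simply connected 4-manifold with $b_2\geq|\sigma|+6$, two homologous 2-spheres whose complements have fundamental group $\Z$ are topologically isotopic.
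\end{enumerate}

Write $H(X)=H_2(X;\Z)/\mathrm{torsion}$ multiplicatively. For a closed oriented 4-manifold $X$ with $b^+>1$, let
\[
\SW_X=\sum_{\mathfrak s}SW_X(\mathfrak s)\,\mathrm{PD}(c_1(\mathfrak s))\in\Z[H(X)].
\]
Orientation-preserving diffeomorphisms preserve it up to sign. Call an embedded torus \emph{essential} if it has self-intersection zero and is nonzero in rational homology. Alexander polynomials are normalized to be symmetric with $\Delta(1)=1$. All the 4-manifolds in the next three statements are closed and oriented, with $b^+>1$.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} (Taubes \cite{Ta1,Ta2}.) If $X$ is symplectic, the canonical class has coefficient $\pm1$ in $\SW_X$.

\item\label{S2} (The fiber sum formula, a case of Taubes' gluing theorem \cite[Theorem 1.1]{Ta3}.) Let $X$ be a fiber sum of $X_1$ and $X_2$ along essential tori. Let $X_1\cup_{T^2}X_2$ be the space obtained by identifying the two tori, and let $t$ be the class of the common torus. Map $X$ to this space by collapsing the meridian circles in the neck. After pushing forward to $\Z[H(X_1\cup_{T^2}X_2)]$,
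\[
\SW_X=\pm\,\SW_{X_1}\cdot\SW_{X_2}\cdot(t-t^{-1})^2 .
\]

\item\label{S3} (Fintushel-Stern \cite{FS98}; in this generality by \cite{MT,Ta3}, see \cite{Fi}.) Let $X'$ be obtained from $X$ by knot surgery along an essential torus $R$ with a knot $J$. That is, replace $\nu(R)$ by $S^1\times(S^3\setminus\Int\nu(J))$, gluing the longitude of $J$ to the meridian of $R$. Under the natural identification $H(X')=H(X)$, and with $r=[R]$,
\[
\SW_{X'}=\pm\,\SW_X\cdot\Delta_J(r^2).
\]
\end{enumerate}

\subsection{Strategy to prove Theorem \ref{thm:A}}

\begin{enumerate}[(a)]
\item Construct a pattern $P\subset(T^2\times D^2)\#n(S^2\times S^2)$ on which surgery yields $S^1\times E$, where $E$ is a surface bundle over the circle.
\item Re-embed $\nu(T)=T^2\times D^2$ in $M$ by rim surgery with $K\#{-K}$, and let $\Gamma_K$ be the image of $P$.
\item The new embedding is concordant to the old one. It therefore extends to a homeomorphism of $M$ homotopic to the identity, and $\Gamma_K$ is topologically isotopic to $P$.
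\item The manifolds $Z_K$ differ by knot surgeries along the torus $\{pt\}\times\partial E$. This torus is nullhomologous, but its lifts to a finite cover are essential, and there \ref{S3} detects $\Delta_K$.
\end{enumerate}

\section{Building blocks and auxiliary results.}\label{sec:blocks}

Fix $M$, $G$ and $n$ as in Theorem \ref{thm:A}. Write $T^2=S^1_x\times S^1_y$. Identify a neighborhood of $T$ with $T^2\times 2D^2$, where $2D^2$ is the disk of radius two, and put
\[
\nu(T)=T^2\times D^2,\qquad W=M\setminus\Int\nu(T).
\]
By \eqref{eq:adm}, $W$ is simply connected.

\subsection{$(T^2\times D^2)\#n(S^2\times S^2)$ as a result of surgery to a surface bundle}

Let $\Sigma=\Sigma_g\setminus\Int D^2$, with its standard curves $a_1,b_1,\dots,a_g,b_g$. Thus $a_i$ crosses $b_i$ once, and all other pairs are disjoint. We define a diffeomorphism $\varphi$ of $\Sigma$, and a link $\gamma_1\sqcup\dots\sqcup\gamma_n$ in its mapping torus $E$, as follows.
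\begin{itemize}
\item If $G=\pi_1(\Sigma_g)$, then $\varphi$ is the identity. The link consists of $a_1,\dots,a_g$ in one fiber and $b_1,\dots,b_g$ in another.
\item If $G=F_g$, then $\varphi$ is the product of the Dehn twists along $a_1,\dots,a_g$. The link consists of $b_1,\dots,b_g$ in one fiber.
\end{itemize}
Put $Q=S^1_x\times E$, and regard the $\gamma_i$ as loops in $\{pt\}\times E\subset Q$. As $\varphi$ is the identity near $\partial\Sigma$, we have $\partial E=S^1_y\times\partial D^2$ and $\partial Q=T^2\times\partial D^2$.

Killing $\pi_1(\partial Q)$ in $\pi_1(Q)$ leaves the quotient of $\pi_1(\Sigma_g)$ by the relations $\varphi_*(w)=w$. In the free case $\varphi_*(a_i)=a_i$ and $\varphi_*(b_i)=b_ia_i^{\pm1}$, so these relations say that $a_i=1$. In both cases, then,
\begin{equation}\label{eq:group}
\pi_1(Q)/\langle\!\langle\pi_1(\partial Q)\rangle\!\rangle\cong G,
\end{equation}
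and the $\gamma_i$ represent the conjugacy classes of the standard generators of $G$.

\begin{lemma}\label{lem:pattern}
For suitable framings, the result $Q^*$ of surgery on $\gamma_1,\dots,\gamma_n\subset Q$ is diffeomorphic to $(T^2\times D^2)\#n(S^2\times S^2)$ relative to the boundary.
\end{lemma}

\begin{proof}
\emph{Step 1: Dehn surgery on the $\gamma_i$ turns $E$ into a solid torus.}
Frame each $\gamma_i\subset E$ by the fiber that contains it, and let $E'$ be the result of Dehn surgery. Such a surgery amounts to cutting along the fiber, attaching a 3-dimensional 2-handle along each of the two copies of $\gamma_i$, and regluing. Compressing $\Sigma$ along all the $a_i$, or along all the $b_i$, leaves a disk. So one or two disks cut $E'$ into pieces, each of which is $\Sigma\times I$ with 2-handles attached along the $b_i$ at one end and along curves $b_i'$ at the other. Here $b_i'=a_i$ in the surface case and $b_i'=\varphi(b_i)$ in the free case.

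Read from the first end, a piece is $D^2\times I$ with $g$ 1-handles, whose belt circles are the $b_i$, and $g$ 2-handles attached along the $b_i'$. Up to isotopy $b_i'$ crosses $b_i$ once and misses the other $b_j$, so the handles cancel. Hence $E'$ is a solid torus with meridian $\partial\Sigma$. That is, $E'\approx S^1_y\times D^2$ relative to the boundary.

\emph{Step 2: $Q^*$ is also obtained from $S^1_x\times E'$ by surgery on $n$ loops.}
Let $V\subset E$ be the tubular neighborhood of $\gamma_i$ and let $V'\subset E'$ be the solid torus that replaces it, so that $V\cup V'=\partial(D^2\times D^2)$. Split $S^1_x$ into two arcs $I_+$ and $I_-$. Then $I_+\times V\approx S^1\times D^3$ is a framed neighborhood of $\gamma_i$ in $Q$, and surgery replaces it with the rest of $\partial(I_+\times D^2\times D^2)$. Thus $S^1_x\times V$ becomes
\[
(I_-\times V)\ \cup\ (\partial I_\pm\times D^2\times D^2)\ \cup\ (I_+\times V').
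\]
This expression is unchanged if we exchange $(I_+,V)$ with $(I_-,V')$. It is therefore also the result of surgery on $S^1_x\times V'$ along the core $\gamma_i'$ of $I_-\times V'$.

\emph{Step 3: the new surgeries are trivial.}
We have obtained $Q^*$ from $T^2\times D^2$ by surgery on $\gamma_1',\dots,\gamma_n'$, so $H_1(Q^*)=\Z^2/\langle\gamma_1',\dots,\gamma_n'\rangle$. This group surjects onto $\Z^2$, because the $\gamma_i$ lie in fibers of $Q\to T^2$. Hence each $\gamma_i'$ is trivial in $\Z^2=\pi_1(T^2\times D^2)$, and each surgery is a connected sum with an $S^2$-bundle over $S^2$ \cite[Section 5.2]{GS}.

By \eqref{eq:group}, the $\gamma_i$ are linearly independent in $H_1(Q;\Z/2)$. So the parallelizable manifold $Q$ has a spin structure with any prescribed restrictions to their neighborhoods, and in particular one that extends over all the surgeries. Thus $Q^*$ is spin, and all the bundles are trivial.
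\end{proof}

The \emph{pattern} $P=P_1\sqcup\dots\sqcup P_n\subset Q^*$ is the union of the belt spheres of the surgeries on the $\gamma_i$. Surgery on $P$ gives back $Q$.

\subsection{The companion tori}

Given a knot $K$, let $J=K\#{-K}$, where $-K$ is the reversed mirror image. The knot $J$ is slice, and $\Delta_J=\Delta_K^2$.

Fix a closed arc $A\subset S^1_x$, and consider the 3-ball $\beta=A\times 2D^2$ with the straight tube $A\times D^2$ inside it. A slice disk gives a concordance in $\beta\times I$, constant near the endpoints, from the arc $A\times\{0\}$ to an arc with $J$ tied in it. Thicken it to an embedding
\[
(A\times D^2)\times I\longrightarrow\beta\times I
\]
that is the inclusion at time $0$ and near $\partial A\times D^2\times I$, and misses $A\times\partial(2D^2)\times I$. At time $1$ it is a knotted tube in $\beta$. This tube is untwisted, since concordance preserves linking numbers. Taking the product with $S^1_y$, and extending by the inclusion over $S^1_x\setminus A$, we get a concordance
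\[
c_K\colon\nu(T)\times I\longrightarrow M\times I
\]
from the inclusion to an embedding $e_K\colon\nu(T)\to M$. Let $W_K$ be the exterior of $e_K(\nu(T))$.

The exterior of the straight tube in $\beta$ is a solid torus, whose core $\mu$ is a meridian of $T$. The exterior of the knotted tube is $S^3\setminus\Int\nu(J)$. Hence $W_K$, with its boundary parametrized by $e_K$, is obtained from $W$ by knot surgery with $J$ along the rim torus
\begin{equation}\label{eq:rim}
R=S^1_y\times\mu,\quad\text{which is parallel to }\{pt\}\times S^1_y\times\partial D^2\subset\partial W .
\end{equation}

\begin{lemma}\label{lem:extend}
The embedding $e_K$ extends to a homeomorphism $h_K\colon M\to M$ that is homotopic to the identity.
\end{lemma}

\begin{proof}
Let $C\subset M\times I$ be the exterior of $c_K$. It is a cobordism from $W$ to $W_K$, and $c_K$ gives a product structure on the rest of its boundary. Since $M$ is simply connected, the fundamental groups of $C$ and $W_K$ are normally generated by a meridian. We may take this meridian to be $\{(x,y)\}\times\partial(2D^2)$ with $x\notin A$. It is nullhomotopic in $M\setminus\Int(T^2\times 2D^2)\approx W$, a region that the concordance never enters. So $C$ and $W_K$ are simply connected, as is $W$.

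The relative Mayer-Vietoris sequences of $M\times I=C\cup c_K(\nu(T)\times I)$ give $H_*(C,W)=0=H_*(C,W_K)$. Thus $C$ is an $h$-cobordism. Glue the homeomorphism $W\times I\to C$ of \ref{T1} to $c_K$. The result is a self-homeomorphism of $M\times I$ that is the identity on $M\times\{0\}$, and we let $h_K$ be its restriction to $M\times\{1\}$.
\end{proof}

\subsection{The 2-links and their topological type}

Form $M^*=M\#n(S^2\times S^2)$ at a ball in $\Int\nu(T)$ that lies over $S^1_x\setminus A$. By Lemma \ref{lem:pattern} we may write $M^*=W\cup Q^*$, so that $P\subset M^*$. Near this ball $h_K=e_K$ is the identity. Hence $h_K$ extends by the identity to a homeomorphism $h_K^*$ of $M^*$, whose restriction to $Q^*$ is a smooth embedding. We define the smooth 2-link
\begin{equation}\label{eq:links}
\Gamma_K=h_K^*(P)\subset M^* .
\end{equation}
Surgery on $P$ and on $\Gamma_K$ yields, respectively,
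\[
Z=W\cup Q\qquad\text{and}\qquad Z_K=W_K\cup_{e_K}Q .
\]

\begin{proposition}\label{prop:top}
The 2-link $\Gamma_K$ is topologically isotopic to $P$. Its group is $G$, and its components are topologically unknotted. The manifold $Z_K$ is homeomorphic to $Z$, and $\pi_1(Z)\cong G$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:extend}, $h_K^*$ induces the identity on homology, so the first claim follows from \ref{T2}. The map $h_K|_W\cup\mathrm{id}_Q$ is a homeomorphism $Z\to Z_K$. Since $W$ is simply connected, van Kampen's theorem and \eqref{eq:group} give $\pi_1(Z)\cong G$.

It suffices to prove the remaining claims for $P$. The complement $M^*\setminus P$ is diffeomorphic to the complement of the loops $\gamma_i$ in $Z$, so its group is $G$. The meridian of $P_i$ is parallel to $\gamma_i$. Therefore $\pi_1(M^*\setminus P_i)$ is obtained from $G$ by killing all the standard generators but one, which leaves $\Z$. In particular $P_i$ is nullhomologous, since otherwise its meridian would have finite order in homology. By \eqref{eq:adm},
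\[
b_2(M^*)-|\sigma(M^*)|\geq 4+2n\geq 6 .
\]
So by \ref{T3}, $P_i$ is topologically isotopic to the boundary of a small 3-ball.
\end{proof}

\subsection{Inequivalent smooth structures}

Let $\widetilde Z$ and $\widetilde Z_K$ be the covers of $Z$ and $Z_K$ defined by the kernel of $\pi_1\to H_1(\,\cdot\,;\Z/2)$. They have degree $d=2^n\geq2$, and they depend only on the diffeomorphism types of $Z$ and $Z_K$. Since $\pi_1(\partial Q)$ dies in $G$ and $\pi_1(E)$ surjects onto $G$,
\[
\widetilde Z=(S^1_x\times\widetilde E)\ \cup\ (d\text{ copies of }W),
\]
where $\widetilde E$ is a connected cover of $E$ with $d$ boundary tori. The manifold $\widetilde Z_K$ is obtained from $\widetilde Z$ by knot surgery with $J$ along the $d$ lifts $R_1,\dots,R_d$ of the torus \eqref{eq:rim}.

\begin{lemma}\label{lem:cover}
The classes $r_i=[R_i]$ are primitive in $H(\widetilde Z)$. Moreover, $b^\pm(\widetilde Z)\geq2$ and $\SW_{\widetilde Z}\neq0$.
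\end{lemma}

\begin{proof}
Push $R_i$ into the interior of $\{pt\}\times\widetilde E$, parallel to the $i$-th boundary torus. Choose an arc $\alpha\subset\widetilde E$ from that boundary torus to a different one. The two boundary circles of the annulus $S^1_x\times\alpha$ bound singular disks in copies of $W$. The resulting sphere has intersection number $\pm1$ with $R_i$, so $r_i$ is primitive.

Filling $Q$ with $T^2\times D^2$ gives $S^1\times Y$, where $Y$ is a $\Sigma_g$-bundle over the circle with $b_1(Y)=n+1$. Filling $S^1_x\times\widetilde E$ with $d$ copies of $T^2\times D^2$ gives a finite cover $S^1\times\widetilde Y$ of it. This cover is symplectic, for either orientation \cite{Th}, and has $b^\pm=b_1(\widetilde Y)\geq2$. By \ref{S1} its invariant $\SW$ is nonzero. The $d$ core tori are essential, as they project with degree one to the base $T^2$. The manifold $\widetilde Z$ is the fiber sum of $S^1\times\widetilde Y$ with $d$ copies of $(M,T)$ along these tori, and $\SW_M\neq0$ by admissibility.

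Perform these sums one at a time. In the notation of \ref{S2}, the Mayer-Vietoris sequence shows that $H(X_1)$ and $H(X_2)$ inject into $H(X_1\cup_{T^2}X_2)$, since the torus is essential on both sides. So the remaining core tori stay essential. Also $\SW$ stays nonzero, because the group ring of a free abelian group is a domain. Finally, classes orthogonal to a torus are represented in its complement, so $b^\pm(X)\geq b^\pm(X_1)+b^\pm(X_2)-2\geq 2$ at every stage.
\end{proof}

\begin{proposition}\label{prop:smooth}
If $Z_K$ and $Z_{K'}$ are diffeomorphic, then $\Delta_K=\Delta_{K'}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:cover} we can apply \ref{S3} to $R_1,\dots,R_d$ in turn. For either orientation of $\widetilde Z$, and the corresponding orientation of $\widetilde Z_K$, this gives
\begin{equation}\label{eq:sw}
\SW_{\widetilde Z_K}=\pm\,\SW_{\widetilde Z}\cdot\prod_{i=1}^d\Delta_K(r_i^2)^2 .
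\end{equation}
A diffeomorphism need not preserve the classes $r_i$, so we count factors in all directions at once. For a finitely generated free abelian group $H$, a number $\zeta\in\C\setminus\{0\}$ and a nonzero $f\in\C[H]$, put
\[
m_\zeta(f)=\sum_{r\in H\text{ primitive}}\big(\text{multiplicity of the prime $r-\zeta$ in }f\big),
\]
and set $m_\zeta(0)=\infty$. The ring $\C[H]$ has unique factorization, and $r-\zeta$ is an associate of $r'-\zeta'$ exactly when $(r',\zeta')$ is $(r,\zeta)$ or $(r^{-1},\zeta^{-1})$. So $m_\zeta$ is finite on nonzero elements, additive on products and invariant under isomorphisms of $H$. For a Laurent polynomial $p$ and a primitive $r$, we have $m_\zeta(p(r))=\ord_\zeta p+\ord_{1/\zeta}p$.

Let $m_\zeta(X)$ be the minimum of $m_\zeta(\SW_X)$ over the two orientations of $X$. This number is a diffeomorphism invariant. By \eqref{eq:sw} and the symmetry of $\Delta_K$,
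\[
m_\zeta(\widetilde Z_K)=m_\zeta(\widetilde Z)+4d\cdot\ord_{\zeta^2}\Delta_K ,
\]
and $m_\zeta(\widetilde Z)$ is finite by Lemma \ref{lem:cover}. Thus the diffeomorphism type of $Z_K$ determines the roots of $\Delta_K$ with their multiplicities. With our normalization, these determine $\Delta_K$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}.}\label{sec:proof}

Take the 2-links \eqref{eq:links} for $K\in\mathcal K$. Clauses (1) and (3) are contained in Proposition \ref{prop:top}. By the same proposition, the manifolds $Z_K$ are all homeomorphic and have fundamental group $G$. They are pairwise non-diffeomorphic by Proposition \ref{prop:smooth}, which proves (4).

All the $\Gamma_K$ are topologically isotopic to $P$. The normal bundle of each component has a unique framing up to homotopy and orientation. Hence a diffeomorphism of $M\#n(S^2\times S^2)$ taking $\Gamma_K$ to $\Gamma_{K'}$ induces a diffeomorphism $Z_K\to Z_{K'}$, and (4) forces $K=K'$. This proves (2). \hfill$\square$

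\end{document}
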